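# Diagonalization of discrete holomorphic dynamical systems by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abate's Diagonalization Theorem lifts a germ $F$ of biholomorphism of $(\mathbb C^n,O)$ with non-diagonalizable differential to a modification of $\mathbb C^n$, where it has a canonical fixed point with diagonalizable differential. We give a short, self-contained proof. In suitable homogeneous coordinates the lifting is the conjugate of $F$ by a diagonal matrix of monomials. Both its existence and the form of its differential follow from the divisibility relations among these monomials.

## 0. Introduction

A non-trivial Jordan block is not conjugate to a diagonal matrix, but rescaling the coordinates brings it as close to one as we like. The aim of this note is to show that this familiar trick, with the scaling factors regarded as new variables, proves the following theorem. We write $\operatorname{End}(M,X)$ for the set of germs along $X$ of holomorphic self-maps of $M$ that send $X$ into itself.

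**Theorem 0.1** (Abate [A1]): *Let $F\in\operatorname{End}(\mathbb C^n,O)$ have invertible, non-diagonalizable differential. Choose coordinates putting $dF_O$ in Jordan form, with blocks of sizes $\mu_1\ge\cdots\ge\mu_\rho$ and eigenvalues $\lambda_1,\ldots,\lambda_\rho$; set $\mu_2=0$ if $\rho=1$. There are a complex $n$-manifold $M$, a holomorphic map $\pi\colon M\to\mathbb C^n$ and a point $\mathbf e\in\pi^{-1}(O)$, depending only on the sizes of the blocks, such that:*

(i) *$\pi$ maps $M\setminus\pi^{-1}(O)$ biholomorphically onto $\mathbb C^n\setminus\{O\}$;*

(ii) *there is a unique $\tilde F\in\operatorname{End}(M,\pi^{-1}(O))$ with $\pi\circ\tilde F=F\circ\pi$;*

(iii) *$\tilde F$ fixes $\mathbf e$, and $d\tilde F_{\mathbf e}$ is diagonalizable. Its eigenvalues are $\tilde\lambda_1$ (once), $1$ ($\mu_1-1$ times) and $\lambda_l/\lambda_1$ ($\mu_l$ times, for $2\le l\le\rho$). Here $\tilde\lambda_1$ is $\lambda_1$ if $\mu_1>\mu_2$, and $\lambda_1^2/\lambda_2$ if $\mu_1=\mu_2$.*

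The only earlier proof we know is the original one, to which the later accounts [A2] and [R, Section 3.5.4] refer. There $M$ is the top of a tower of blow-ups along submanifolds, with charts constructed by induction. The map is lifted one floor at a time. This takes a lifting criterion for maps that are non-degenerate along a submanifold, and Jacobian computations showing that non-degeneracy persists [A1, Propositions 2.1–2.3]. One could shorten the lifting step by invoking the functoriality of blow-ups, but the tower, the proper transforms and the inductions would remain.

Our proof of Theorem 0.1 uses no blow-ups and no induction. The idea can be seen on Fatou's example $F(z)=(z_1+z_2,\,z_2+z_1^2)$, recalled in [A1]. If $D_t=\operatorname{diag}(t_1t_2,\,t_1t_2^2)$, then
$$
D_t^{-1}F(D_ty)=(y_1+t_2y_2,\;y_2+t_1y_1^2).
$$
The right-hand side is holomorphic for all $t$, and at $t=0$ it is linear and diagonal. So we take $(t,y)$ as homogeneous coordinates on $M$, with $\pi=D_ty$, and use this formula to define $\tilde F$.

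The tools are not new. Homogeneous coordinates on toric varieties, and the lifting of automorphisms to them, are developed by Cox [C], who also credits earlier work of Audin and others. Presentations of blow-ups as torus quotients, which are versions of the deformation to the normal cone, are used in resolution of singularities in [AQ] and [W]. The invariant flag and the chart we arrive at are those of [A1]. What we add is the derivation of the theorem from a single rescaling; no result of these papers is used.

In Section 1 we build $M$. In Section 2 we prove Theorem 0.1, together with an exact formula for $\tilde F$ near $\mathbf e$ and its second-order expansion. In Section 3, which is not needed for Theorem 0.1, we check that $M$ is Abate's manifold. This gives the more detailed version [A1, Theorem 2.4] as well, with one term corrected (see Remark 2.1).

## 1. Homogeneous coordinates

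A *grading* of length $\ell$ is a map $h\colon\{1,\ldots,n\}\to\{1,\ldots,\ell\}$, together with indices $p_1,\ldots,p_\ell$ such that $h(p_k)=k$. We call $h(j)$ the *level* of $j$, and the $p_k$ the *pivots*.

Fix a grading. For $t\in\mathbb C^\ell$ put $\tau_1=t_1\cdots t_\ell$ and $\tau_k=\tau_1t_2\cdots t_k$. Then
$$
\tau_k/\tau_{k-1}=t_k\quad(2\le k\le\ell),\qquad \tau_1^2/\tau_k=t_1t_{k+1}\cdots t_\ell\quad(1\le k\le\ell). \tag{1.1}
$$
In particular, *each of the monomials $\tau_1,\ldots,\tau_\ell,\tau_1^2$ divides the next one.* Moreover $\tau=(\tau_1,\ldots,\tau_\ell)$ is an automorphism of the group $T=(\mathbb C^*)^\ell$, with
$$
\tau^{-1}(c)=(c_1^2/c_\ell,\;c_2/c_1,\;\ldots,\;c_\ell/c_{\ell-1}).
$$

Let $D_t=\operatorname{diag}\bigl(\tau_{h(1)}(t),\ldots,\tau_{h(n)}(t)\bigr)$. The group $T$ acts on $\mathbb C^\ell\times\mathbb C^n$ by
$$
s\cdot(t,y)=(st,\,D_s^{-1}y).
$$
We shall always write $z=D_ty$ and $\zeta=z/\tau_1$. Both are polynomial in $(t,y)$, and $z$ is $T$-invariant.

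As with projective space, some points must be discarded before taking the quotient. For $1\le k\le\ell$ set
$$
\phi_k(z)=\bigl((z_j)_{h(j)\ge k},\;z_1^2,\ldots,z_n^2\bigr),\qquad v_k(t,y)=\phi_k(z)/\tau_k(t).
$$
By (1.1) the map $v_k$ is polynomial, and for $q=(t,y)$ we have
$$
v_k(s\cdot q)=v_k(q)/\tau_k(s). \tag{1.2}
$$
Let $\Omega$ be the invariant open set where none of the vectors $v_1,\ldots,v_\ell$ is zero. We define
$$
M=\Omega/T,\qquad \pi[t,y]=D_ty.
$$

**Lemma 1.1:** *$M$ is a complex $n$-manifold, and $\Omega\to M$ is a holomorphic principal $T$-bundle. The map $\pi$ is holomorphic, $\pi^{-1}(O)$ is the hypersurface $\{t_1\cdots t_\ell=0\}$, and $\pi$ maps its complement biholomorphically onto $\mathbb C^n\setminus\{O\}$.*

*Proof:* Choose one component $c_k$ of each $v_k$, and put $c=(c_1,\ldots,c_\ell)$. The finitely many invariant open sets $\Omega_c=c^{-1}(T)$ cover $\Omega$. By (1.2), for $q\in\Omega_c$ the map $s\mapsto c(s\cdot q)$ is a biholomorphism of $T$. Hence $\Sigma_c=c^{-1}(\mathbf 1)$, where $\mathbf 1=(1,\ldots,1)$, is an $n$-dimensional submanifold. It meets the orbit of $q$ in the single point
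$$
\tau^{-1}\bigl(c(q)\bigr)\cdot q, \tag{1.3}
$$
and the action gives a biholomorphism $T\times\Sigma_c\to\Omega_c$. Thus the $\Sigma_c$ form an open cover of $M$, with holomorphic transition maps given by (1.3).

If $q_\nu\to q$ and $s_\nu\cdot q_\nu\to q'$ in $\Omega$, then by (1.2) each $\tau_k(s_\nu)$ converges in $\mathbb C^*$, and so $s_\nu$ converges in $T$. The orbit relation is therefore closed, and $M$ is Hausdorff.

Finally, let $(t,y)\in\Omega$. If $t\notin T$ then $D_t=0$. If $t\in T$ then $[t,y]=[\mathbf 1,z]$, and $(\mathbf 1,z)$ lies in $\Omega$ exactly when $z\ne O$. So $z\mapsto[\mathbf 1,z]$ is the required inverse of $\pi$. ∎

Since $y_{p_k}$ is a component of $v_k$, we may take $c=(y_{p_1},\ldots,y_{p_\ell})$. Then $\Sigma_c$ is the affine space $\Sigma=\{y_{p_1}=\cdots=y_{p_\ell}=1\}$, on which we use the coordinates
$$
w_{p_k}=t_k,\qquad w_j=y_j\quad\text{if $j$ is not a pivot}.
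$$
We call this the *canonical chart* of $M$, and denote its center by $\mathbf e$. By (1.3), a point $[t,y]$ with all $y_{p_k}\neq0$ has canonical coordinates
$$
w_{p_1}=t_1\frac{y_{p_1}^2}{y_{p_\ell}},\qquad w_{p_k}=t_k\frac{y_{p_k}}{y_{p_{k-1}}}\quad(k\ge2),\qquad w_j=\frac{y_j}{y_{p_{h(j)}}}\quad(j\text{ not a pivot}). \tag{1.4}
$$

## 2. The diagonalization theorem

Let $V_k\subseteq\mathbb C^n$ be the span of the basis vectors $e_j$ with $h(j)\le k$. We say that $F=(f_1,\ldots,f_n)\in\operatorname{End}(\mathbb C^n,O)$ is *adapted* to the grading if $dF_O(V_k)=V_k$ for $1\le k\le \ell$. Equivalently, $dF_O$ is invertible and the linear part of each $f_j$ involves only variables of level at least $h(j)$. If $F$ is adapted, so is $F^{-1}$.

**Proposition 2.1:** *Let $F$ be adapted, and let $B$ be a small ball about $O$. The map $F_t(y)=D_t^{-1}F(D_ty)$, defined for $t\in T$, extends holomorphically to all $(t,y)$ with $D_ty\in B$. The formula*
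$$
\tilde F[t,y]=[t,F_t(y)]
$$
*defines the unique $\tilde F\in\operatorname{End}(M,\pi^{-1}(O))$ such that $\pi\circ\tilde F=F\circ\pi$.*

*Proof:* On $B$ we can write
$$
f_j(z)=\sum_{h(i)\ge h(j)}A_{ji}z_i+Q_j(z;z),
$$
where $Q_j(z;\cdot)$ is a quadratic form with coefficients holomorphic in $z$. Dividing by $\tau_{h(j)}$ we get
$$
F_t(y)_j=\sum_{h(i)\ge h(j)}A_{ji}\,\frac{\tau_{h(i)}}{\tau_{h(j)}}\,y_i+\frac{\tau_1^2}{\tau_{h(j)}}\,g_j,\qquad g_j=Q_j(z;\zeta). \tag{2.1}
$$
By (1.1) all the fractions are monomials, and this gives the extension.

Since $F^{-1}$ is adapted, each component of $\phi_k\circ F^{-1}$ is a linear form in the variables of level at least $k$, plus $O(\|z\|^2)$. It is therefore $O(\|\phi_k(z)\|)$. So, if $B$ is small enough, there is a constant $C$ such that $\|\phi_k\|\le C\|\phi_k\circ F\|$ on $B$ for all $k$. For $t\in T$ we thus have
$$
\|v_k(t,y)\|\le C\,\|v_k(t,F_t(y))\|,\qquad F_{st}(D_s^{-1}y)=D_s^{-1}F_t(y),\qquad D_tF_t(y)=F(D_ty),
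$$
and by continuity these relations hold whenever $D_ty\in B$. The first says that $(t,y)\mapsto(t,F_t(y))$ sends points of $\Omega$ to points of $\Omega$. The second says that it descends to a holomorphic map $\tilde F\colon\pi^{-1}(B)\to M$. The third says that $\pi\circ\tilde F=F\circ\pi$.

Uniqueness holds because any lifting equals $\pi^{-1}\circ F\circ\pi$ off the hypersurface $\pi^{-1}(O)$. ∎

Now let $F$ be as in Theorem 0.1, and put $m=\mu_1\ge2$. The linear part of $f_j$ is $\alpha_jz_j+\varepsilon_jz_{j+1}$. Here $\alpha_j$ is the eigenvalue of the block containing $j$, while $\varepsilon_j=0$ if $j$ is the last index of its block and $\varepsilon_j=1$ otherwise. Terms with $\varepsilon_j=0$ are understood to be absent.

We give level $i$ to the $i$-th index of each block, with one exception: if $\mu_2=m$, the index $2m$ gets level $m+1$. So $\ell=m$ if $\mu_2<m$, and $\ell=m+1$ if $\mu_2=m$. The pivots are $p_k=k$ for $k\le m$, and $p_{m+1}=2m$ if $\ell=m+1$.

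Levels increase along each block, so $F$ is adapted. The purpose of the exception is to ensure that *the last pivot $p=p_\ell$ is the only index of level $\ell$.*

**Theorem 2.2** (Diagonalization Theorem): *For this grading $\tilde F(\mathbf e)=\mathbf e$. In the canonical chart, the components of $\tilde F$ near $\mathbf e$ are*
$$
\tilde f_j=\begin{cases}
w_1u_1^2/u_p&\text{if } j=1,\\
w_ju_j/u_{h(j)-1}&\text{if $j>1$ is a pivot},\\
u_j/u_{h(j)}&\text{otherwise}.
\end{cases} \tag{2.2}
$$
*Here, with $\theta_k=w_1w_{p_{k+1}}\cdots w_{p_\ell}$ and with the functions $g_j$ of (2.1) restricted to $\Sigma$,*
$$
u_j=\begin{cases}
\alpha_j+\varepsilon_jw_{j+1}+\theta_{h(j)}g_j&\text{if $j$ is a pivot},\\
\alpha_jw_j+\varepsilon_jw_{h(j)+1}w_{j+1}+\theta_{h(j)}g_j&\text{otherwise}.
\end{cases} \tag{2.3}
$$
*Furthermore,*
$$
d\tilde F_{\mathbf e}=\operatorname{diag}\bigl(\lambda_1^2/\alpha_p,\;\alpha_2/\lambda_1,\;\ldots,\;\alpha_n/\lambda_1\bigr). \tag{2.4}
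$$

*Proof:* Take $(t,y)\in\Sigma$ with coordinates $w$, and put $u=F_t(y)$. Then (2.3) is just (2.1). Indeed, $\tau_1^2/\tau_k=\theta_k$ by (1.1). When $\varepsilon_j=1$, the term $y_{j+1}\tau_{h(j+1)}/\tau_{h(j)}$ equals

- $t_{j+1}=w_{j+1}$, if $j$ is in the first block;
- $t_mt_{m+1}=w_{h(j)+1}w_{j+1}$, if $j+1$ is the exceptional index;
- $t_{h(j)+1}y_{j+1}=w_{h(j)+1}w_{j+1}$, otherwise.

If $j$ is a pivot then $u_j(O)=\alpha_j\neq0$. So for small $w$ we can apply (1.4) to the point $\tilde F[t,y]=[t,u]$. Since $p_k=k$ for $k<\ell$, we get (2.2).

If $j$ is not a pivot then $h(j)<\ell$, so $\theta_{h(j)}$ has degree at least two and $u_j=\alpha_jw_j+O(\|w\|^2)$. As $u_k(O)=\lambda_1$ for $k\le m$, formula (2.2) now gives $\tilde F(\mathbf e)=\mathbf e$ and (2.4). ∎

Since $\alpha_p=\lambda_1$ if $\mu_1>\mu_2$ and $\alpha_p=\lambda_2$ if $\mu_1=\mu_2$, Lemma 1.1, Proposition 2.1 and Theorem 2.2 prove Theorem 0.1.

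The dynamical applications in [A1] also need the quadratic terms of $\tilde F$, which can be read off from the same formulas.

**Corollary 2.3:** *Let $a^j_{11}$ be the coefficient of $z_1^2$ in $f_j$, and let $\delta$ be the Kronecker symbol. For each pivot $j$ put $\beta_j=(\varepsilon_jw_{j+1}+\delta_{j,p}\,a^p_{11}w_1)/\alpha_j$. Then*
$$
\tilde f_j=\begin{cases}
\tilde\lambda_1w_1\bigl(1+2\beta_1-\beta_p+O(\|w\|^2)\bigr)&\text{if } j=1,\\[3pt]
\frac{\alpha_j}{\lambda_1}w_j\bigl(1+\beta_j-\beta_{h(j)-1}+O(\|w\|^2)\bigr)&\text{if $j>1$ is a pivot},\\[3pt]
\frac{\alpha_j}{\lambda_1}w_j(1-\beta_{h(j)})+\frac{\varepsilon_j}{\lambda_1}w_{h(j)+1}w_{j+1}+\delta_{h(j),\ell-1}\frac{a^j_{11}}{\lambda_1}w_1w_p+O(\|w\|^3)&\text{otherwise}.
\end{cases}
$$

*Proof:* At $w=O$ we have $z=O$ and $\zeta=e_1$, so $g_j(O)=Q_j(O;e_1)=a^j_{11}$. Moreover $\theta_\ell=w_1$ and $\theta_{\ell-1}=w_1w_p$, while the other $\theta_k$ have degree at least three. In particular, $u_j=\alpha_j\bigl(1+\beta_j+O(\|w\|^2)\bigr)$ for every pivot $j$. It remains to substitute in (2.2). ∎

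*Remark 2.1:* These three formulas cover the thirteen cases listed in [A1, Theorem 2.4], and agree with twelve of them. When $\mu_1=\mu_2$ and $j$ is the last index of a block of size $\mu_l<\mu_1$, the arXiv version of [A1] omits the term $-(\lambda_l/\lambda_1^2)w_{\mu_l+1}w_j$. This term does occur: for the unipotent linear map with blocks of sizes $2,2,1$ we have $w_2=z_2/z_1$ and $w_5=z_5/z_1$, and hence $\tilde f_5=w_5/(1+w_2)$. The omission does not affect the differential.

## 3. The blow-up sequence

We first recall how blow-ups look in coordinates. Let $W$ be an open subset of an affine space with coordinates $(\xi,\eta)$. The blow-up of $W$ along $\{\xi=0\}$ is the quotient
$$
\{(\xi,\eta,x)\mid x\in\mathbb C,\ \xi\neq0,\ (x\xi,\eta)\in W\}\,\big/\,(\xi,\eta,x)\sim(\gamma^{-1}\xi,\eta,\gamma x),\qquad\gamma\in\mathbb C^*. \tag{3.1}
$$
The projection is $(x\xi,\eta)$, and the exceptional divisor is $\{x=0\}$. The *standard chart* associated to a component of $\xi$ is obtained by setting that component equal to $1$ and using $x$ in its place.

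The tower of [A1, Section 1] is defined as follows, in terms of the grading of Theorem 2.2. Let $M^1$ be the blow-up of the origin, with exceptional divisor $E^1=\mathbb P^{n-1}(\mathbb C)$, and put $Y^r=\mathbb P(V_r)\subset E^1$. For $1\le k<\ell$, let $M^{k+1}$ be the blow-up of $M^k$ along the iterated proper transform $X^k$ of $Y^k$, with exceptional divisor $E^{k+1}$. Starting from $\chi_0=\mathrm{id}$, let $\chi_k$ be the standard chart of $M^k$ associated to the $p_k$-th coordinate of $\chi_{k-1}$, and let $\mathbf e_k$ be its center.

On the other hand, Section 1 associates a manifold $\Omega_k/T_k$ to the truncated grading $\min(h,k)$, with pivots $p_1,\ldots,p_k$.

**Proposition 3.1:** *For $1\le k\le\ell$ there is a biholomorphism $M^k\cong\Omega_k/T_k$ over $\mathbb C^n$. Under it $\chi_k$ is the canonical chart, $E^k=\{t_k=0\}$, and for $k\le r<\ell$ the iterated proper transform of $Y^r$ is $\{t_1=0,\ y\in V_r\}$. In particular $M=M^\ell$, $\mathbf e=\mathbf e_\ell$, and $\pi$ is proper.*

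*Proof:* We have $\Omega_1=\{y\ne O\}$, so the case $k=1$ is (3.1).

Assume the assertion for some $k<\ell$. Split the coordinates of $\mathbb C^k\times\mathbb C^n$ into $\xi=\bigl(t_1,(y_j)_{h(j)>k}\bigr)$ and the remaining ones, $\eta$. Then $X^k=\{\xi=0\}$. Write $x=t_{k+1}$, and define $S\colon\mathbb C^{k+1}\times\mathbb C^n\to\mathbb C^k\times\mathbb C^n$ by
$$
S(\xi,\eta,x)=(x\xi,\eta).
$$
This substitution turns the functions $\tau_1,\ldots,\tau_k$ and $z$ of the $k$-th grading into those of the $(k+1)$-th, and hence does the same for $v_1,\ldots,v_k$. The one new vector is
$$
v_{k+1}=\bigl((y_j)_{h(j)>k},\;t_1\zeta_1^2,\ldots,t_1\zeta_n^2\bigr).
$$
Since $v_1\neq0$ means $\zeta\neq0$, we find that $\Omega_{k+1}=S^{-1}(\Omega_k)\cap\{\xi\neq0\}$.

Now $T_{k+1}$ is the direct product of $T_k=\{s_{k+1}=1\}$ and $K=\{(\gamma^{-1},1,\ldots,1,\gamma)\}$. The map $S$ is $T_k$-equivariant, and $K$ acts as in (3.1). So $\Omega_{k+1}/K$ is the blow-up of $\Omega_k$ along the preimage of $X^k$. Over a small open set $U\subset M^k$ the bundle $\Omega_k$ is $T_k\times U$, by Lemma 1.1. There this blow-up is, equivariantly, the product of $T_k$ with the blow-up of $U$ along $X^k\cap U$. Dividing by $T_k$ we get $\Omega_{k+1}/T_{k+1}\cong M^{k+1}$, with $E^{k+1}=\{x=0\}$; the local identifications agree because they are the identity off $X^k$.

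The canonical chart is obtained from the previous one by setting the component $y_{p_{k+1}}$ of $\xi$ equal to $1$ and using $x$ in its place. So it is $\chi_{k+1}$.

Finally, for $r>k$ the set $\{t_1=0,\ y\in V_r\}$ is defined by the vanishing of some components of $\xi$. Off $\{x=0\}$ its preimage under $S$ has the same equations. Taking the closure, so does its proper transform. ∎

**Corollary 3.2:** *Let $F$ be as in Theorem 0.1. For $1\le k\le\ell$ it has a unique lifting $\tilde F_k\in\operatorname{End}(M^k,E^k)$, and $\tilde F_k(\mathbf e_k)=\mathbf e_k$. In the chart $\chi_\ell$, the lifting $\tilde F_\ell$ is described by Theorem 2.2 and Corollary 2.3.*

*Proof:* The germ $F$ is adapted to every truncated grading, so Propositions 2.1 and 3.1 give $\tilde F_k$. It preserves $E^k$ because it does not change $t$, and it is unique by density, as before. The projection $M^\ell\to M^k$ sends $\mathbf e_\ell$ to $\mathbf e_k$. It intertwines $\tilde F_\ell$ and $\tilde F_k$ off $\pi^{-1}(O)$, and hence everywhere. Since $\tilde F_\ell=\tilde F$ fixes $\mathbf e_\ell$, the map $\tilde F_k$ fixes $\mathbf e_k$. ∎

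## References

[A1] M. Abate: *Diagonalization of non-diagonalizable discrete holomorphic dynamical systems.* Amer. J. Math. **122** (2000), 757–781. Statement numbers refer to arXiv:math/9910032.

[A2] M. Abate: *Discrete local holomorphic dynamics.* arXiv:math/0310089, 2003.

[AQ] D. Abramovich, M. H. Quek: *Logarithmic resolution via multi-weighted blow-ups.* Épijournal Géom. Algébrique **8** (2024), Article 15.

[C] D. A. Cox: *The homogeneous coordinate ring of a toric variety.* J. Algebraic Geom. **4** (1995), 17–50.

[R] J. Reppekus: *Fixed points and dynamics of holomorphic maps.* arXiv:2309.05824, 2023.

[W] J. Włodarczyk: *Cox rings of morphisms and resolution of singularities.* arXiv:2301.12452, 2023.
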